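\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,dsfont}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\N}{\mathds{N}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Pro}{\mathds{P}}
\newcommand{\E}{\mathds{E}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}

\title[Fluctuations of the local times: a short proof]{A short proof of the fluctuation theorem for the local times of the self-repelling random walk with directed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self-repelling random walk with directed edges is a non-Markovian walk on $\Z$ due to Tóth and Vető. They showed that its local times, taken at an inverse local time and rescaled, approach a deterministic triangle. Marêché later proved that the fluctuations around this triangle converge, in the Skorohod $M_1$ topology, to a Brownian motion set to zero outside the base of the triangle. We give a short and self-contained proof of her theorem. We show that on the whole line, the local times equal the positive part of a process with independent increments, up to an error that is bounded in probability. The theorem then follows from Donsker's invariance principle and an elementary deterministic lemma.
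\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Self-interacting random walks}

A random walk is self-repelling when its steps are biased away from the places it has often visited. Such walks go back to Amit, Parisi and Peliti \cite{APP}. They are not Markovian, but on $\Z$ many of them can be studied with the method of Ray \cite{Ray} and Knight \cite{Knight}: at a well chosen stopping time, the numbers of crossings of the successive edges form a Markov chain in the space variable. Tóth \cite{Toth95,Toth96} used this method for walks repelled by the crossings of undirected edges, and found random scaling limits for their local times. We refer to \cite{KMMP} for recent work on self-interacting walks.

\subsection{The model with directed edges}

We consider the variant proposed by Tóth and Vető \cite{TV}, in which the two orientations of an edge are counted separately. Fix a function $w:\Z\to(0,+\infty)$ which is non-decreasing and not constant, and set
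\[
p(j)=\frac{w(-j)}{w(j)+w(-j)},\qquad q(j)=1-p(j),\qquad j\in\Z.
\]
The walk $(X_t)_{t\in\N}$ starts at $0$ and makes steps $\pm1$. The \emph{local time} $\ell^\pm(t,i)$ is the number of its jumps from $i$ to $i\pm1$ up to time $t$. Given the past, the step made at time $t$ is $+1$ with probability $p(\ell^+(t,X_t)-\ell^-(t,X_t))$.

Throughout the paper we fix $\theta>0$, $x\in\R$ and $\iota\in\{+,-\}$. For integers $N\geq1/\theta$ we denote
\[
T_N=\min\{t\in\N \mid \ell^\iota(t,\lfloor Nx\rfloor)=\lfloor N\theta\rfloor\},
\]
which is almost surely finite (see \cite{TV}, or Lemma \ref{lem_recurrence} below). We also write $a_+=\max(a,0)$ and
\[
c=|x|+2\theta,\qquad g(y)=\frac{|x|-|y|}{2}+\theta=\frac{c-|y|}{2}.
\]
Tóth and Vető proved that $\frac1N\ell^+(T_N,\lfloor Ny\rfloor)$ converges in probability, uniformly in $y$, to the triangle $g(y)_+$. The position of the walk was then studied in \cite{MPV,MM}, and the fluctuations around the triangle by Marêché \cite{Mareche}. These fluctuations have a discontinuous limit, so we first specify the topology.

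\subsection{The Skorohod $M_1$ topology}

Let $D$ be the space of càdlàg functions from $\R$ to $\R$. For $f\in D$ and $a>0$, the \emph{completed graph} of $f$ on $[-a,a]$ is the curve obtained from the graph of $f|_{[-a,a]}$ by filling each jump with a vertical segment. A \emph{parametric representation} is a continuous map $(u,r)$ from $[0,1]$ onto this curve which runs through it from left to right, possibly pausing but never going back. We denote by $d_a(f_1,f_2)$ the infimum of $\max(\|u_1-u_2\|_\infty,\|r_1-r_2\|_\infty)$ over the parametric representations $(u_1,r_1)$ of $f_1$ and $(u_2,r_2)$ of $f_2$. As in \cite{Mareche}, the $M_1$ topology on $D$ is given by the metric
\[
d_{M_1}(f_1,f_2)=\int_0^{+\infty}e^{-a}\min(d_a(f_1,f_2),1)\,\mathrm{d}a.
\]
We need only two facts about $d_a$ \cite[Theorems 12.3.1 and 12.3.2]{Whitt}: it satisfies the triangle inequality, and $d_a(f_1,f_2)\leq\|f_1-f_2\|_a$, where $\|\cdot\|_a$ is the uniform norm on $[-a,a]$.

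\subsection{Results}

Let $\rho$ be the probability measure on $\Z$, called $\rho_-$ in \cite{Mareche}, given by
\[
\rho(j)=\rho(-1-j)=\frac1R\prod_{i=1}^{j}\frac{w(-i)}{w(i)}\qquad\text{for }j\geq0,
\]
where $R$ is a normalizing constant. The ratio $w(-i)/w(i)$ is non-increasing and eventually smaller than $1$, so $\rho$ is well defined and has exponential tails. It is symmetric about $-1/2$, which is therefore its mean. Let $B^x$ be a two-sided Brownian motion of variance $\mathrm{Var}(\rho)$ with $B^x_x=0$, and set
\[
Y_N^\pm(y)=\frac{1}{\sqrt N}\Big(\ell^\pm(T_N,\lfloor Ny\rfloor)-Ng(y)_+\Big),\qquad y\in\R.
\]
Our purpose is to give a new proof of the following result.

\begin{theorem}[Theorem 1 of \cite{Mareche}]\label{thm_main}
For all $\theta>0$, $x\in\R$ and $\iota\in\{+,-\}$, each of the processes $Y_N^+$ and $Y_N^-$ converges in distribution in $(D,d_{M_1})$, as $N\to+\infty$, to $(B^x_y\ind{-c\leq y<c})_{y\in\R}$.
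\end{theorem}

We deduce it from a sharper description of the local times. Let $m=\lfloor Nx\rfloor$ if $\iota=+$ and $m=\lfloor Nx\rfloor-1$ if $\iota=-$, so that the last step before $T_N$ crosses the edge $\{m,m+1\}$. Let $(Z(k))_{k\in\Z}$ be a two-sided random walk with $Z(0)=0$, whose i.i.d.\ increments have the symmetric law $\rho(\cdot-\frac12)$.

\begin{proposition}\label{prop_approx}
For each $N$ there is a coupling of $X$ and $Z$ such that the variables
\[
\Delta_N=\sup_{i\in\Z}\Big|\ell^+(T_N,i)-\big(Ng(i/N)+Z(i-m)\big)_+\Big|
\]
satisfy $\lim_{K\to+\infty}\limsup_{N\to+\infty}\Pro(\Delta_N>K)=0$.
\end{proposition}

\subsection{Proof ideas}

As in \cite{TV} and \cite{Mareche}, we view the local times on each side of $m$ as a Markov chain and couple this chain with a random walk. Both the Ray--Knight description and the comparison with steps of law $\rho$ are due to Tóth and Vető.

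In these two works, the coupling is used above a height which is a power of $N$. The proof in \cite{Mareche}, the only one we know of, must then locate the ends of the range of $X$ and control the zone where the local times are low. It goes on to build and estimate parametric representations of the random function $Y_N^\pm$, in two different ways according to whether the range stops before or after $\pm cN$. Two observations remove this work.

The first is that the coupling can be kept down to a height $h$ \emph{which does not depend on $N$}. Indeed, a random walk with drift visits each level a bounded number of times on average, and the probabilities of decoupling at the various levels are summable. From height $h$ on, neither the chain nor the walk will ever climb much, so no estimate is needed there. This gives Proposition \ref{prop_approx}. Bounding a decoupling probability with a Green function is a known device; see \cite[Section 3]{DKW} for a general version.

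The second is that the positive part in Proposition \ref{prop_approx} accounts for everything that happens near $\pm c$. It shows that $Y_N^\pm$ is \emph{uniformly} close to $(\sqrt Ng+W_N)_+-(\sqrt Ng)_+$, where $W_N$ is a rescaled random walk. This expression is $1$-Lipschitz in $W_N$, so its $M_1$ limit can be computed with $W_N$ replaced by a fixed function that is constant near $\pm c$. One then only has to compare a steep segment with a vertical one. Viewing a discontinuous fluctuation limit as a directional derivative in the $M_1$ topology is an idea from queueing theory, used by Mandelbaum and Massey \cite{MaMa} for the reflection map.

We assume no result about the model. In particular, we do not need the exponential ergodicity, the hitting time bound or the law of large numbers of \cite{TV}, on which \cite{Mareche} relies.

\subsection{Organization of the paper}

The coupling is built in Section \ref{sec_coupling}. Section \ref{sec_low} deals with low local times and proves Proposition \ref{prop_approx}. Section \ref{sec_M1} contains the deterministic lemma, and Section \ref{sec_proof} the proof of Theorem \ref{thm_main}.

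\section{Coupling of the local times with a random walk}\label{sec_coupling}

\subsection{The Ray--Knight description}

Let $\xi$ be the Markov chain on $\Z$, started at $0$, which steps from $j$ to $j+1$ with probability $p(j)$ and to $j-1$ with probability $q(j)$. Since $p(-j)=q(j)$, the chain $-\xi$ has the same law as $\xi$. Set $\nu(j)=\rho(j-1)+\rho(j)$. We have $\rho(j)/\rho(j-1)=p(j)/q(j)$ for all $j\in\Z$, hence
\begin{equation}\label{eq_reversible}
\nu(j)p(j)=\rho(j)=\nu(j+1)q(j+1).
\end{equation}
Thus $\nu$ is a finite reversible measure and $\xi$ is positive recurrent. In particular, $\xi$ makes infinitely many steps in each direction. Let $U(n)$ be the number of its upward steps before its $n$-th downward step, with $U(0)=0$. The function $U$ is non-decreasing.

We construct $X$ from independent copies $(\xi_i)_{i\in\Z}$ of $\xi$, by letting the $t$-th jump of $X$ from $i$ be $\xi_i(t)-\xi_i(t-1)$. This gives the right law, because after $t$ jumps from $i$ the difference $\ell^+-\ell^-$ at $i$ equals $\xi_i(t)$. We denote by $U_i$ and $U_i'$ the analogues of $U$ for $\xi_i$ and $-\xi_i$. Since the crossings of an edge alternate in direction, for all $t$ and $i$ we have
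\begin{equation}\label{eq_flux}
\ell^+(t,i)-\ell^-(t,i+1)=\ind{X_t>i}-\ind{i<0}.
\end{equation}

For $n,b\in\N$, a \emph{chain of type $(n,b)$} is a process with the law of
\[
L_0=n,\qquad L_{k+1}=V_k(L_k)+\ind{k<b},
\]
where the $V_k$ are independent copies of $U$. From time $b$ on, it is a homogeneous Markov chain on $\N$ for which $0$ is absorbing. The next lemma is the description of \cite{TV}. It involves the finiteness of $T_N$, which Lemma \ref{lem_recurrence} establishes without using it.

\begin{lemma}\label{lem_RK}
The processes $L_k=\ell^-(T_N,m+1+k)$ and $L'_k=\ell^+(T_N,m-k)$, $k\in\N$, are independent chains of types $(n,(-m-1)_+)$ and $(n',m_+)$, for some deterministic $n,n'\in\{\lfloor N\theta\rfloor-1,\lfloor N\theta\rfloor\}$.
\end{lemma}

\begin{proof}
If $\iota=+$, then $L'_0=\lfloor N\theta\rfloor$ and $X_{T_N}=m+1$, so \eqref{eq_flux} gives $L_0=L_0'-\ind{m\geq0}$. If $\iota=-$, then $L_0=\lfloor N\theta\rfloor$ and $X_{T_N}=m$, so $L_0'=L_0-\ind{m<0}$.

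Let $i\geq m+1$. As $\{X_{T_N-1},X_{T_N}\}=\{m,m+1\}$, the last jump from $i$ up to time $T_N$, if there is one, goes to the left. Hence $\ell^+(T_N,i)=U_i(\ell^-(T_N,i))$, and \eqref{eq_flux} yields
\[
\ell^-(T_N,i+1)=U_i(\ell^-(T_N,i))+\ind{i<0}.
\]
For $i\leq m$ the last jump from $i$, if there is one, goes to the right, and in the same way
\[
\ell^+(T_N,i-1)=U'_i(\ell^+(T_N,i))+\ind{i>0}.
\]
These are the required recursions, and they use disjoint families of the $\xi_i$.
\end{proof}

\subsection{The law of the increments}

Let $\mu_n$ be the law of $U(n)-n$, and let $\gamma(n)=\sum_{k\in\Z}(\mu_n(k)-\rho(k))_+$ be its total variation distance to $\rho$. It is shown in \cite[Lemma 1]{TV} that $\gamma$ decays exponentially. We only need summability, which follows from the classical coupling of birth-and-death chains (see \cite{Lindvall}).

\begin{lemma}\label{lem_summable}
We have $\sum_{n\geq1}\gamma(n)<+\infty$.
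\end{lemma}

\begin{proof}
The measure $\nu$ is symmetric and gives mass $1$ to each parity class. Let $\bar\xi$ be a chain independent of $\xi$, with the same transitions, started from the restriction of $\nu$ to the even integers. Then $\Pro(\bar\xi(t)=j)=\nu(j)$ whenever $t-j$ is even.

Let $n\geq1$. If $k<-n$, then $\mu_n(k)=0$. If $k\geq-n$, set $t=2n+k-1\geq0$ and $j=k+1$. The event $U(n)-n=k$ occurs exactly when $\xi$ is at $j$ at time $t$ and then steps down. By \eqref{eq_reversible},
\[
\mu_n(k)-\rho(k)=q(j)\big(\Pro(\xi(t)=j)-\Pro(\bar\xi(t)=j)\big).
\]
The map $(n,k)\mapsto(t,j)$ is injective. Therefore $\sum_{n\geq1}\gamma(n)\leq\sum_{t\geq0}\beta(t)$, where $\beta(t)$ is the total variation distance between the laws of $\xi(t)$ and $\bar\xi(t)$.

These laws are symmetric, so $\beta(t)$ is also the distance between the laws of $|\xi(t)|$ and $|\bar\xi(t)|$. The processes $|\xi|$ and $|\bar\xi|$ are independent Markov chains with the same transitions. Their difference is always even and changes by at most $2$ at each step, so they cannot cross without meeting. They thus meet no later than the first time $H$ at which $\bar\xi$ is at $0$. The coupling inequality gives $\beta(t)\leq\Pro(H>t)$, hence $\sum_t\beta(t)\leq\E(H)$.

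It remains to see that $\E(H)$ is finite. By positive recurrence, the mean time $A$ needed to go from $1$ to $0$ is finite. For $j\geq1$, drive two chains started at $j$ and at $1$ with the same uniform variables. Since $p$ is non-increasing, the first never exceeds the second by more than $j-1$. The mean time needed to go from $j$ to $j-1$ is thus at most $A$. By symmetry, $\E(H)\leq A\,\E|\bar\xi(0)|<+\infty$.
\end{proof}

\subsection{The coupling}

Given $n,b\in\N$, we define a pair $(L,S)$, whose law we denote by $\Pro_{n,b}$. We start from $L_0=S_0=n$. At time $k$, given the past, we draw $(\eta_k,\zeta_k)$ from a maximal coupling of $\mu_{L_k}$ and $\rho$, so that $\eta_k\neq\zeta_k$ with probability $\gamma(L_k)$. We then set
\[
L_{k+1}=L_k+\eta_k+\ind{k<b},\qquad S_{k+1}=S_k+\zeta_k+\ind{k<b}.
\]
The process $L$ is a chain of type $(n,b)$, and the $\zeta_k$ are i.i.d.\ with law $\rho$. Thus $S$ has drift $1/2$ until time $b$ and drift $-1/2$ afterwards. For $h\in\N$, we define the almost surely finite time $\tau_h=\min\{k\mid S_k\leq h\}$ and the event
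\[
\mathcal{B}_h=\{\exists\,k\leq\tau_h,\ L_k\neq S_k\}.
\]
Outside $\mathcal{B}_h$ we have $L_{\tau_h}=S_{\tau_h}\in\{0,\dots,h\}$.

\begin{lemma}\label{lem_coupling}
The quantity $\varepsilon(h)=\sup_{n,b}\Pro_{n,b}(\mathcal{B}_h)$ tends to $0$ as $h\to+\infty$.
\end{lemma}

\begin{proof}
A random walk with steps of law $\rho$ is transient, so it visits any given site at most $G$ times on average, for some finite constant $G$. The same holds for steps distributed as $\zeta_0+1$, since this variable has the law of $-\zeta_0$. Cutting $S$ at time $b$, we get $\sum_k\Pro_{n,b}(S_k=j)\leq2G$ for all $j$.

On $\mathcal{B}_h$, at the first $k$ such that $\eta_k\neq\zeta_k$, we have $L_k=S_k>h$. Consequently,
\[
\Pro_{n,b}(\mathcal{B}_h)\leq\sum_{k\geq0}\sum_{j>h}\Pro_{n,b}(L_k=S_k=j)\,\gamma(j)\leq2G\sum_{j>h}\gamma(j),
\]
and we conclude with Lemma \ref{lem_summable}.
\end{proof}

\section{Low local times: proof of Proposition \ref{prop_approx}}\label{sec_low}

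\subsection{Absorption at $0$}

The following qualitative statement is all we need to know about low local times.

\begin{lemma}\label{lem_absorption}
For every $n\in\N$, a chain of type $(n,0)$ is almost surely absorbed at $0$.
\end{lemma}

\begin{proof}
Choose $h$ with $\varepsilon(h)\leq1/2$. From any starting point, the chain reaches $\{0,\dots,h\}$ with probability at least $1/2$. From $j\leq h$, it jumps to $0$ with probability $\Pro(U(j)=0)\geq\Pro(U(h)=0)>0$. The probability of absorption is thus bounded below uniformly in the starting point. By the Markov property and Lévy's $0$--$1$ law, it equals $1$.
\end{proof}

This also shows that $T_N$ is well defined, by an argument familiar from excited random walks (see \cite{KZ,ABO}).

\begin{lemma}\label{lem_recurrence}
Almost surely, $X$ crosses every directed edge infinitely often.
\end{lemma}

\begin{proof}
On the event $\{X_t\to+\infty\}$, the total numbers of jumps $\ell^\pm(\infty,i)$ are finite, and \eqref{eq_flux} gives $\ell^+(\infty,i-1)=\ell^-(\infty,i)+1$ for $i\geq1$. The downward step of $\xi_i$ with this index is never used, so $\ell^+(\infty,i)\leq U_i(\ell^+(\infty,i-1))$. By monotonicity,
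\[
1\leq\ell^+(\infty,i)\leq U_i\circ\dots\circ U_1(\ell^+(\infty,0))\qquad\text{for all }i\geq1.
\]
But by Lemma \ref{lem_absorption}, almost surely, for every $n$ we have $U_i\circ\dots\circ U_1(n)=0$ when $i$ is large. Hence $\{X_t\to+\infty\}$ has probability $0$, and so does $\{X_t\to-\infty\}$ by symmetry.

It follows that some site is visited infinitely often. Since each $\xi_i$ makes infinitely many steps in both directions, the walk jumps infinitely often from such a site to each of its neighbors. The lemma follows by induction.
\end{proof}

\subsection{Comparison with the positive part of the walk}

We can now compare $L$ and $S$ at all times.

\begin{lemma}\label{lem_positive_part}
We have $\displaystyle\lim_{K\to+\infty}\limsup_{n\to+\infty}\,\sup_{b\in\N}\Pro_{n,b}\Big(\sup_{k\in\N}|L_k-(S_k)_+|>K\Big)=0$.
\end{lemma}

\begin{proof}
Fix $h\in\N$, and suppose that $\tau_h\geq b$ and that $\mathcal{B}_h$ does not occur. Then $L_k=(S_k)_+$ up to time $\tau_h$. By the strong Markov property, the pair then evolves with law $\Pro_{j,0}$, where $j=L_{\tau_h}\in\{0,\dots,h\}$. Moreover, we always have $|L_k-(S_k)_+|\leq\max(L_k,S_k)$. The probability in the statement is therefore at most
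\[
\varepsilon(h)+\Pro\Big(\inf_{k\in\N}\sum_{i<k}(\zeta_i+1)\leq h-n\Big)+\max_{0\leq j\leq h}\Pro_{j,0}\Big(\sup_{k\in\N}\max(L_k,S_k)>K\Big),
\]
where the second term bounds the probability of $\{\tau_h<b\}$. This expression does not depend on $b$. The second term tends to $0$ as $n\to+\infty$, because $\zeta_i+1$ has positive mean. The third tends to $0$ as $K\to+\infty$, because under $\Pro_{j,0}$ the chain $L$ is absorbed and $S$ drifts to $-\infty$. Finally we let $h\to+\infty$ and use Lemma \ref{lem_coupling}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_approx}]
Let $L$ and $L'$ be as in Lemma \ref{lem_RK}. Enlarging the probability space, we couple them as above with walks $S$ and $S'$, the pairs $(L,S)$ and $(L',S')$ being independent. For $k\in\N$ we set
\[
Z(k)=S_k-\E(S_k),\qquad Z(-k)=S'_k-\E(S'_k).
\]
This process has the required law. Under $\Pro_{n,b}$, the mean of $S_k$ is $n+\min(k,b)-k/2=n+(b-|k-b|)/2$. Inserting the parameters of Lemma \ref{lem_RK}, we find, whatever the sign of $m$,
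\[
\Big|\E(S_k)-n-\frac{|m|-|m+k|}{2}\Big|\leq1,\qquad \E(S'_k)=n'+\frac{|m|-|m-k|}{2}.
\]
The numbers $n$ and $n'$ are within $2$ of $N\theta$, and $m$ is within $2$ of $Nx$. Hence $\E(S_k)$ and $\E(S_k')$ are within $4$ of $Ng((m+k)/N)$ and $Ng((m-k)/N)$ respectively. In addition, $\ell^+(T_N,m-k)=L'_k$, and $|\ell^+(T_N,m+k)-L_k|\leq1$ by \eqref{eq_flux}. We obtain
\[
\Delta_N\leq5+\sup_{k\in\N}|L_k-(S_k)_+|+\sup_{k\in\N}|L'_k-(S'_k)_+|.
\]
Since $n$ and $n'$ tend to $+\infty$ with $N$, Lemma \ref{lem_positive_part} ends the proof.
\end{proof}

\section{The positive part in the Skorohod $M_1$ topology}\label{sec_M1}

This section is deterministic. For $f\in D$ and $\lambda>0$, we define
\[
\Phi_\lambda f=(\lambda g+f)_+-(\lambda g)_+,\qquad \Phi_\infty f=f\,\mathds{1}_{[-c,c)}.
\]
All these maps, including $\Phi_\infty$, satisfy $|\Phi_\lambda f_1-\Phi_\lambda f_2|\leq|f_1-f_2|$ pointwise.

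\begin{lemma}\label{lem_M1}
If $f_N\in D$ converges uniformly on compact sets to a continuous function $f$, then $d_{M_1}(\Phi_{\sqrt N}f_N,\Phi_\infty f)$ tends to $0$.
\end{lemma}

\begin{proof}
By dominated convergence, it suffices to show that $d_a(\Phi_{\sqrt N}f_N,\Phi_\infty f)\to0$ for each $a\neq c$. For any continuous $\tilde f$,
\[
d_a(\Phi_{\sqrt N}f_N,\Phi_\infty f)\leq\|f_N-\tilde f\|_a+d_a(\Phi_{\sqrt N}\tilde f,\Phi_\infty\tilde f)+\|\tilde f-f\|_a.
\]
We can choose $\tilde f$ arbitrarily close to $f$, constant near $c$ and constant near $-c$. It is thus enough to prove that $d_a(\Phi_\lambda f,\Phi_\infty f)\to0$ as $\lambda\to+\infty$ when $f$ itself is constant near each of these two points.

Take $0<\delta<\min(c,|a-c|)$ so small that $f$ is constant on each of the windows $[-c-\delta,-c+\delta]$ and $[c-\delta,c+\delta]$, and let $\lambda>2\|f\|_a/\delta$. If $y\in[-a,a]$ is at distance at least $\delta$ from $\{-c,c\}$, then $|\lambda g(y)|>|f(y)|$, hence $\Phi_\lambda f(y)=\Phi_\infty f(y)$. This settles the case $a<c$.

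Assume $a>c$, and let $v$ be the value of $f$ on one of the windows. The function $s\mapsto(s+v)_+-s_+$ is affine on the interval with endpoints $0$ and $-v$. It equals $0$ to the left of this interval and $v$ to its right. Since $g$ is affine on the window, the graph of $\Phi_\lambda f$ above the window consists of two horizontal segments, at heights $0$ and $v$, joined by a third segment. So does the completed graph of $\Phi_\infty f$, with the heights in the same order and a vertical third segment.

We run through corresponding segments of the two curves simultaneously, each at constant speed, and we follow their common graph outside the windows. The two parametric representations then have equal ordinates, and their abscissas differ by at most $2\delta$. Hence $d_a(\Phi_\lambda f,\Phi_\infty f)\leq2\delta$, and $\delta$ can be taken arbitrarily small.
\end{proof}

\section{Convergence of the fluctuations: proof of Theorem \ref{thm_main}}\label{sec_proof}

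With the coupling of Proposition \ref{prop_approx}, set
\[
W_N^+(y)=\frac{Z(\lfloor Ny\rfloor-m)}{\sqrt N},\qquad W_N^-(y)=\frac{Z(\lfloor Ny\rfloor-1-m)}{\sqrt N}.
\]
By \eqref{eq_flux} we have $|\ell^-(T_N,i)-\ell^+(T_N,i-1)|\leq1$ for all $i$. Moreover, $|Ng(i/N)-Ng(y)|\leq1$ when $i$ is $\lfloor Ny\rfloor$ or $\lfloor Ny\rfloor-1$. It follows that
\begin{equation}\label{eq_close}
d_{M_1}(Y_N^\pm,\Phi_{\sqrt N}W_N^\pm)\leq\sup_{y\in\R}\big|Y_N^\pm(y)-\Phi_{\sqrt N}W_N^\pm(y)\big|\leq\frac{\Delta_N+2}{\sqrt N},
\end{equation}
which tends to $0$ in probability by Proposition \ref{prop_approx}.

We now apply Donsker's invariance principle to the two independent halves of $Z$, and then Skorohod's representation theorem \cite[Theorems 8.2 and 6.7]{Billingsley}. Since $m/N\to x$, this provides, on one probability space, copies of the $W_N^\pm$ which converge almost surely to a copy of $B^x$, uniformly on compact sets. Lemma \ref{lem_M1}, applied to these copies, shows that $\Phi_{\sqrt N}W_N^\pm$ converges in distribution to $\Phi_\infty B^x$ in $(D,d_{M_1})$.

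A perturbation whose size tends to $0$ in probability does not affect a limit in distribution \cite[Theorem 3.1]{Billingsley}. By \eqref{eq_close}, $Y_N^\pm$ therefore also converges in distribution to $\Phi_\infty B^x=(B^x_y\ind{-c\leq y<c})_{y\in\R}$, which is Theorem \ref{thm_main}. \qed

\end{document}
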